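\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Loss of convexity for the semi-geostrophic system]{Finite time loss of convexity for the semi-geostrophic system with variable Coriolis parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2-D periodic semi-geostrophic system and its shallow water version. For every smooth, positive, non-constant Coriolis parameter we show that convex classical solutions need not be global. On an open set of smooth initial data the convexity condition fails in finite time, the solution stays smooth up to that time, and no continuation with Lipschitz velocity and pressure gradient is convex. Such data are $C^{1,\beta}$-dense among smooth convex data. We also extend short time existence and uniqueness from $C^{k+2,\alpha}$, $k\ge2$, to all $k\ge0$, and show that generic data in $C^2$ have no solution with Lipschitz velocity and pressure gradient.
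\end{abstract}
\maketitle

\section{Introduction}

The semi-geostrophic system (SG) describes slow, rotation dominated motions of the atmosphere and the ocean; see Cullen \cite{Cu}. Its solutions are required to satisfy a convexity condition of Cullen and Purser \cite{CP}, which expresses stability under displacements of fluid parcels. When the Coriolis parameter $f$ is constant, this condition links SG with optimal transport. The link gave the global weak solutions of Benamou and Brenier \cite{BB}, Cullen and Gangbo \cite{CG}, Cullen and Feldman \cite{CF}, and Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF}, as well as the short time classical solutions of Loeper \cite{Lo}. For constant $f$ the potential vorticity is carried by the flow, so a classical solution cannot lose convexity.

On the scales where the model applies, $f$ is not constant. Cullen, Douglas, Roulstone and Sewell \cite{CDRS} developed a formal theory for this case, in which convexity is replaced by positivity of a stability matrix. They observed that potential vorticity is then not conserved along trajectories. Cheng, Cullen and Feldman \cite{CCF} proved short time existence and uniqueness on the torus for data in $C^{k+2,\alpha}$, $k\ge 2$, and Silini \cite{Si} obtained short time solutions on curved domains. These results leave open whether the stability matrix stays positive for all time.

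In this paper we show that it does not, for any non-constant $f$. We also lower the regularity in the short time theory to $C^{2,\alpha}$, and show that $\alpha=0$ cannot be included. All results hold both for incompressible SG and for the SG shallow water system.

\section{Formulation of the problems and main results}

Let $f>0$ be a function on $\bT^2=\bR^2/\bZ^2$, let $J(a_1,a_2)=(-a_2,a_1)$, and let $D_t=\partial_t+\bu\cdot\nabla$. For $\sigma\in\{0,1\}$ we consider
\begin{align}
&\bu_g=f^{-1}J\nabla p,\qquad D_t\bu_g+\nabla p+fJ\bu=0,\label{SG1}\\
&\sigma\partial_tp+\nabla\cdot(\varrho\bu)=0,\qquad \varrho=1-\sigma+\sigma p,\label{SG2}
\end{align}
with $p|_{t=0}=p_0$. For $\sigma=0$ this is incompressible SG with pressure $p$. For $\sigma=1$ it is the SG shallow water system with depth $p$. We require $\int_{\bT^2}p\,dx$ to be independent of $t$; for $\sigma=1$ this is automatic.

We write $(Dv)_{ij}=\partial_jv_i$, $(a\otimes b)_{ij}=a_ib_j$, and $\sym X=\frac12(X+X^T)$, $\cof X=J^TXJ$. Put $g=\nabla\log f$ and
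\begin{equation}\label{K}
\begin{split}
&K=f^2\big(I+f^{-1}D(f^{-1}\nabla p)\big)=D^2p+B,\\
&B=f^2I-\nabla p\otimes g,\qquad S=\sym K .
\end{split}
\end{equation}
We call $p\in C^2(\bT^2)$ \emph{stable} if $S>0$ and $\varrho>0$ on $\bT^2$. This is the convexity condition of \cite{CCF}. We denote by $\lambda[p]$ the largest $\lambda$ such that $S\ge\lambda I$ and $\varrho\ge\lambda$ on $\bT^2$. The norms of $C^{k,\alpha}$ and $H^s$ are $\|\cdot\|_{k,\alpha}$ and $\|\cdot\|_s$; thus $\|\cdot\|_0$ is the $L^2$ norm.

A \emph{Lipschitz solution} on $[0,T]$ is a distributional solution with
\[
p\in W^{1,\infty}((0,T)\times\bT^2),\qquad \nabla p,\ \bu\in L^\infty(0,T;W^{1,\infty}(\bT^2)).
\]
No stability is assumed in this definition. By \eqref{SG1}, $\nabla p$ is then Lipschitz in $(t,x)$.

\begin{thm}\label{T1}
Let $\alpha\in(0,1)$ and $f,p_0\in C^{2,\alpha}(\bT^2)$, with $f>0$ and $p_0$ stable. There are $T^*\in(0,\infty]$ and a solution of \eqref{SG1}--\eqref{SG2} on $[0,T^*)$, stable at each time, with
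\[
p\in L^\infty_{loc}([0,T^*);C^{2,\alpha}),\qquad \partial_tp,\ \bu\in L^\infty_{loc}([0,T^*);C^{1,\alpha}),
\]
and with the following properties.
\begin{enumerate}[(i)]
\item $T^*$ is bounded below in terms of $\alpha$, $f$ and $\|p_0\|_{2,\alpha}+\lambda[p_0]^{-1}$. If $T^*<\infty$, then $\|p(t)\|_{2,\alpha}+\lambda[p(t)]^{-1}\to\infty$ as $t\to T^*$.
\item Every Lipschitz solution with data $p_0$ agrees with this one while both are defined.
\item If $k\ge1$, $f\in C^{k+1,\alpha}$ and $p_0\in C^{k+2,\alpha}$, then
\[
\partial_t^jp\in L^\infty_{loc}([0,T^*);C^{k+2-j,\alpha})\quad(0\le j\le k+1),
\]
and $\bu\in L^\infty_{loc}([0,T^*);C^{k,\alpha})$.
\end{enumerate}
\end{thm}

Our main result is that $T^*$ can be finite whenever $f$ is not constant.

\begin{thm}\label{T2}
Let $f\in C^\infty(\bT^2)$ be positive and non-constant. Let $\bar p\in C^\infty(\bT^2)$ be stable, and let $\beta\in(0,1)$, $\eps>0$. There is a nonempty open set $\mathcal U\subset C^\infty(\bT^2)$ of stable functions such that every $p_0\in\mathcal U$ satisfies $\|p_0-\bar p\|_{1,\beta}<\eps$ and the following.
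\begin{enumerate}[(i)]
\item $T^*<\eps$, and $p,\bu\in C([0,T^*];C^\infty(\bT^2))$. Moreover $\varrho>0$ on $[0,T^*]\times\bT^2$,
\[
C^{-1}(T^*-t)\le\lambda[p(t)]\le C(T^*-t),
\]
and $S(T^*,\cdot)$ is singular at exactly one point.
\item For any Lipschitz solution with data $p_0$ on $[0,T]$, $T>T^*$, and all $t>T^*$ close to $T^*$, we have $\det S(t,\cdot)<0$ on a set of positive measure.
\end{enumerate}
\end{thm}

In particular, there is no global Lipschitz solution with data $p_0$ and $S\ge0$. If $f$ is constant, then $\det S/\varrho$ is constant along the trajectories of any Lipschitz solution; see Lemma \ref{L:det}. Hence \emph{Lipschitz solutions always preserve stability if and only if $f$ is constant}.

The last theorem shows that the range $\alpha>0$ in Theorem \ref{T1} is sharp.

\begin{thm}\label{T3}
Let $f\in C^\infty(\bT^2)$ be positive, possibly constant. For a residual set of stable $p_0\in C^2(\bT^2)$, there is no Lipschitz solution with data $p_0$ on any interval $[0,T]$.
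\end{thm}

We now compare these statements with earlier work. In \cite{CCF} one needs $k\ge2$, the existence time depends on $\|p_0\|_{k+2,\alpha}$, and uniqueness holds among stable solutions with $p\in L^\infty C^3$ and $\partial_tp\in L^\infty C^2$. Such solutions are Lipschitz solutions. The theorems of \cite{CCF} are stated for $f\in C^{k,\alpha}$. We ask for one more derivative in (iii), because the regularity stated there forces $(\bu\cdot\nabla f)\nabla p\in C^{k,\alpha}$, by \eqref{vel} below. Silini \cite{Si} treats $\sigma=0$ with $\nabla p_0\in H^k$, $k\ge4$, but allows boundaries and curvature, which we do not. For constant $f$ and $\sigma=0$, short time existence at the $C^{2,\alpha}$ level is due to Loeper \cite{Lo}. We know of no earlier breakdown result for variable $f$.

The data in Theorem \ref{T2} have small $\lambda[p_0]$, and we do not know whether data with finite $T^*$ are dense in $C^2$. We do not exclude weaker, non-Lipschitz continuations past $T^*$, and we do not address global regularity for constant $f$.

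The difficulty in Theorem \ref{T2} is the following. The velocity solves an elliptic problem whose ellipticity constant is $\lambda[p]$. Losing convexity takes a time of order $\lambda[p_0]$, while the existence time given by uniformly elliptic estimates is a much higher power of $\lambda[p_0]$; see \cite{Si}. We therefore work near states for which $S$ degenerates at a single point. There the velocity obeys estimates independent of $\lambda$, but with a loss of derivatives. We overcome this loss by showing that $\|p\|_{s+1}$ grows at most like $\lambda^{-\theta}$, with $\theta$ \emph{independent of $s$}, and then interpolating.

Several tools are borrowed. The use of the curl of \eqref{SG1}, in which third derivatives of $p$ cancel, is from \cite{Si}. Higher regularity through $\det K$ follows \cite{CCF}. Deriving regularity from a compactness estimate is the method of Kohn and Nirenberg \cite{KN}. The proof of Theorem \ref{T3} accumulates small effects over many scales, in the spirit of \cite{BL,EM,FJM}.

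The paper is organized as follows. Section \ref{S:eq} derives the equations we use, and Section \ref{S:loc} proves Theorem \ref{T1}. Section \ref{S:deg} contains the degenerate elliptic estimates. In Section \ref{S:near} we prove breakdown near a critical state, and in Section \ref{S:con} we construct such states and prove Theorem \ref{T2}. Section \ref{S:C2} proves Theorem \ref{T3}.

\section{Equations for the velocity and the stability matrix}\label{S:eq}

\subsection{The velocity}
Multiplying the second equation in \eqref{SG1} by $-fJ$ gives
\begin{equation}\label{tr}
D_t\nabla p=fJ\nabla p-B\bu .
\end{equation}
Thus \eqref{SG1}--\eqref{SG2} says that at each time $\bu$ and $q=\partial_tp$ solve
\begin{equation}\label{vel}
K\bu+\nabla q=fJ\nabla p,\qquad \sigma q+\nabla\cdot(\varrho\bu)=0,\qquad \int q=0 .
\end{equation}

\begin{lem}\label{L:lim}
Let $p\in C^2$ satisfy $\varrho>0$, and $S>0$ a.e. Then \eqref{vel} has at most one solution in $L^2\times H^1$, denoted $(\bu[p],q[p])$.

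Suppose also that $p_n\to p$ in $C^1$, that $D^2p_n$ is bounded in $L^\infty$, and that $(\bu_n,q_n)$ solve \eqref{vel} for $p_n$ with $\bu_n$ bounded in $W^{1,\infty}$. Then $(\bu[p],q[p])$ exists and is the uniform limit of $(\bu_n,q_n)$.
\end{lem}
\begin{proof}
The difference $(z,r)$ of two solutions satisfies $\int(\varrho Sz\cdot z+\sigma r^2)=0$, so it vanishes. For the second claim, $q_n$ is also bounded in $W^{1,\infty}$. Since $K[p_n]\to K[p]$ weakly-$*$ in $L^\infty$, every uniform subsequential limit of $(\bu_n,q_n)$ solves \eqref{vel}.
\end{proof}

If $p$ is stable, then eliminating $\bu$ gives
\begin{equation}\label{qeq}
\sigma q-\nabla\cdot(\varrho K^{-1}\nabla q)=-\nabla\cdot(\varrho fK^{-1}J\nabla p),
\end{equation}
so a solution exists by the Lax--Milgram lemma.

Every periodic vector field $v$ has an $L^2$-orthogonal decomposition
\begin{equation}\label{hodge}
v=J\nabla\psi+\xi,\qquad \xi=\nabla\Delta^{-1}(\nabla\cdot v)+\text{(mean of $v$)},\qquad \int\psi=0 .
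\end{equation}
For any matrix field $N$, with $\curl v=\partial_1v_2-\partial_2v_1$, we have
\begin{equation}\label{curl}
\begin{split}
&\curl(Nv)=A:D^2\psi+b\cdot J\nabla\psi+\tr(J^TND\xi)+b\cdot\xi,\\
&A=\cof(\sym N),\qquad b_j=\partial_1N_{2j}-\partial_2N_{1j}.
\end{split}
\end{equation}
The matrices $A$ and $\sym N$ have the same eigenvalues. With $N=N[p]:=K/\varrho$ and $v=\varrho\bu$, the system \eqref{vel} gives
\begin{equation}\label{curl2}
\curl(Nv)=\nabla\cdot(f\nabla p),\qquad \nabla\cdot\xi=-\sigma q .
\end{equation}
In this case the third derivatives of $p$ cancel in $b$. So $b$, like $A$, depends only on $(x,p,\nabla p,D^2p)$, and it involves two derivatives of $f$.

\begin{lem}\label{L:sch}
Let $k\ge0$, $f,p\in C^{k+2,\alpha}$, and let $p$ be stable. Then
\[
\|\bu[p]\|_{k+1,\alpha}+\|q[p]\|_{k+1,\alpha}\le C,
\]
where $C$ depends only on $k$, $\alpha$, the $C^{k+2,\alpha}$ norms of $f$ and $p$, and lower bounds for $f$ and $\lambda[p]$.
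\end{lem}
\begin{proof}
By mollification we may assume that $f$ and $p$ are smooth. Schauder estimates \cite{GT} for \eqref{qeq} bound $q$ in $C^{k+1,\alpha}$. Hence $v$ is bounded in $C^{k,\alpha}$, and $\psi,\xi$ are bounded in $C^{k+1,\alpha}$. By \eqref{curl} and \eqref{curl2}, both $A$ and $A:D^2\psi$ are bounded in $C^{k,\alpha}$. The Schauder estimate in non-divergence form now bounds $\psi$ in $C^{k+2,\alpha}$.
\end{proof}

We will also compare two states. Let $(p,\bu,q)$ and $(\bar p,\bar\bu,\bar q)$ satisfy \eqref{vel}, with $\varrho>0$, and put
\[
\pi=p-\bar p,\qquad v=\varrho\bu-\bar\varrho\bar\bu,\qquad r=q-\bar q+\bar\bu\cdot\nabla\pi .
\]
We have $Nv=K\bu-K\bar\bu+\sigma\pi N\bar\bu$ and
\[
(K-\bar K)\bar\bu=\nabla(\bar\bu\cdot\nabla\pi)-(D\bar\bu)^T\nabla\pi-(\bar\bu\cdot g)\nabla\pi .
\]
Therefore
\begin{equation}\label{diff}
\begin{split}
Nv+\nabla r&=\big((D\bar\bu)^T+fJ+(\bar\bu\cdot g)I\big)\nabla\pi+\sigma\pi N\bar\bu,\\
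\nabla\cdot v+\sigma r&=\sigma\,\bar\bu\cdot\nabla\pi .
\end{split}
\end{equation}

\subsection{The stability matrix}

\begin{lem}\label{L:det}
Let $(p,\bu)$ be a Lipschitz solution, and let $\phi_t$ be the flow of $\bu$. Then $t\mapsto K(t,\phi_t(\cdot))$ is Lipschitz with values in $L^\infty$, and almost everywhere
\begin{align}
D_t\det K&=(2\bu\cdot g-\nabla\cdot\bu)\det K+f^2g\cdot K\bu-fJg\cdot D^2p\,\nabla p,\label{detK}\\
D_t\det S&=\Gamma,\label{detS}
\end{align}
where
\begin{equation}\label{Gamma}
\begin{split}
\Gamma={}&(2\bu\cdot g-\nabla\cdot\bu)\det S+f^2g\cdot S\bu-fJg\cdot S\nabla p\\
&+\Gamma_0(x,\nabla p,\bu,\nabla\cdot\bu).
\end{split}
\end{equation}
Here $\Gamma_0$ is a continuous function determined by $f$, and it vanishes if $f$ is constant.
\end{lem}
\begin{proof}
Put $w=f^{-1}\nabla p$. Then $K=f(fI+Dw)$ and $D_tw+f\bu=J\nabla p$. Differentiating in $x$ gives
\begin{equation}\label{DtK}
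D_tK+KD\bu=fJD^2p+(\bu\cdot g)K+f^2\big((\bu\cdot g)I-\bu\otimes g\big).
\end{equation}
To justify this for Lipschitz solutions, integrate the equations for $\phi_t(y)$ and $w(t,\phi_t(y))$ in time and differentiate in $y$. The chain rule holds a.e.\ because $\phi_t$ is bi-Lipschitz. It follows that $D\phi_t$, its inverse, and $Dw(t,\phi_t)D\phi_t$ are Lipschitz in $t$ with values in $L^\infty$, and that \eqref{DtK} holds a.e.

Multiply \eqref{DtK} on the left by $\adj K=(\tr K)I-K=J^TK^TJ$ and take the trace. We obtain \eqref{detK}, since
\begin{align*}
\tr(\adj K\,JD^2p)&=\tr(JK^TD^2p)=-Jg\cdot D^2p\,\nabla p,\\
\tr\big(\adj K\,((\bu\cdot g)I-\bu\otimes g)\big)&=g\cdot K\bu .
\end{align*}
Next, $K=S+aJ$ with $a=-\frac12Jg\cdot\nabla p$, so $\det K=\det S+a^2$. By \eqref{tr}, $D_ta$ is a function of $(x,\nabla p,\bu)$. Substituting $D^2p=S-\sym B$ in \eqref{detK} gives \eqref{detS}, with
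\[
\Gamma_0=(2\bu\cdot g-\nabla\cdot\bu)a^2+f^2a\,g\cdot J\bu+fJg\cdot(\sym B)\nabla p-2aD_ta.\qedhere
\]
\end{proof}

\section{Short time existence and uniqueness}\label{S:loc}

\begin{prop}\label{P:uniq}
Let $(p,\bu)$ and $(\bar p,\bar\bu)$ be Lipschitz solutions on $[0,T]$ with the same data. If $S[p]$ and $\varrho[p]$ are uniformly positive, then the two solutions coincide.
\end{prop}
\begin{proof}
Test the first equation in \eqref{diff} with $v$ and use the second. Since $\pi$ has mean zero,
\[
\int(Nv\cdot v+\sigma r^2)\le C\|\nabla\pi\|_0\big(\|v\|_0+\sigma\|r\|_0\big).
\]
So $\|v\|_0\le C\|\nabla\pi\|_0$, and then $\|\nabla r\|_0\le C\|\nabla\pi\|_0$ by \eqref{diff}. By the definition of $r$,
\[
(\partial_t+\bar\bu\cdot\nabla)\nabla\pi=\nabla r-(D\bar\bu)^T\nabla\pi .
\]
Hence $\frac{d}{dt}\|\nabla\pi\|_0^2\le C\|\nabla\pi\|_0^2$. Thus $\pi=0$ and $v=0$.
\end{proof}

\begin{prop}\label{P:ex}
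Let $k\ge0$, $f,p_0\in C^{k+2,\alpha}$, and let $p_0$ be stable. There is a solution on an interval $[0,T]$ with
\[
\|p\|_{k+2,\alpha}+\|\partial_tp\|_{k+1,\alpha}+\|\bu\|_{k+1,\alpha}\le C,\qquad \lambda[p(t)]\ge\tfrac12\lambda[p_0].
\]
Here $T$ and $C$ depend only on the quantities listed in Lemma \ref{L:sch}, taken for $p_0$.
\end{prop}
\begin{proof}
Let $\mathcal X$ be the set of $p\in C([0,T];C^2)$ with $p(0)=p_0$, $\int p(t)=\int p_0$, and
\[
\|p(t)\|_{k+2,\alpha}\le R,\qquad \|p(t)-p(t')\|_{C^1}\le L|t-t'| .
\]
We choose $R$, then $L$, then $T$. The set $\mathcal X$ is convex and compact. By interpolation, if $T$ is small then $\lambda[p(t)]\ge\frac12\lambda[p_0]$ for all $p\in\mathcal X$. For $p\in\mathcal X$, let $\bu=\bu[p(t)]$, solve
\[
\partial_tW+\bu\cdot\nabla W=fJ\nabla p-B[p]\bu,\qquad W(0)=\nabla p_0,
\]
and set $\mathcal Fp=\int p_0+\Delta^{-1}\nabla\cdot W$.

By Lemma \ref{L:sch}, $\bu$ and the right-hand side are bounded in $C^{k+1,\alpha}$ by a constant that depends on $R$ but not on $L$. Integrating along characteristics, we get for small $T$
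\[
\|W\|_{k+1,\alpha}\le C_k(\|p_0\|_{k+2,\alpha}+1),\qquad \|\partial_tW\|_{0,\alpha}\le C(R),
\]
with $C_k$ independent of $R$. The first bound fixes $R$ and the second fixes $L$, so that $\mathcal F(\mathcal X)\subset\mathcal X$. The map $\mathcal F$ is continuous, by compactness, Lemma \ref{L:lim}, and uniqueness for the transport equation. Schauder's theorem gives a fixed point $p$.

For this $p$, the field $W'=W-\nabla p$ is orthogonal to gradients. By \eqref{vel},
\[
\partial_tW'+\bu\cdot\nabla W'=\nabla(q[p]-\partial_tp),\qquad W'(0)=0 .
\]
Testing with $W'$ gives $W'=0$. Hence $\partial_tp=q[p]$, and $p$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P:ex} with $k=0$ and Proposition \ref{P:uniq} give the maximal solution, together with (i) and (ii). By restarting, it suffices to prove (iii) on an interval $[0,T]$ given by Proposition \ref{P:ex} with $k=0$.

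Assume first that $f$ and $p_0$ are smooth. We prove by induction on $k\ge1$ that $p$ is bounded in $C^{k+2,\alpha}$ on $[0,T]$, with a bound that involves $f$ only through $\|f\|_{k+1,\alpha}$ and $\min f$. By Proposition \ref{P:ex}, an a priori bound is enough.

Suppose that $\|p\|_{k+1,\alpha}\le C$. By Lemma \ref{L:sch}, the functions $\bu$, $q$ and
\begin{equation}\label{divu}
\nabla\cdot\bu=-\sigma(q+\bu\cdot\nabla p)/\varrho
\end{equation}
are bounded in $C^{k,\alpha}$. Schauder estimates for the equations
\[
\cof S:D^2\partial_ip=\partial_i\det K-\cof K:\partial_iB
\]
give $\|p\|_{k+2,\alpha}\le C(1+\|\det K\|_{k,\alpha})$. The right-hand side of \eqref{detK} is a polynomial in the bounded matrix $D^2p$, with coefficients bounded in $C^{k,\alpha}$. So its $C^{k,\alpha}$ norm is at most $C(1+\|p\|_{k+2,\alpha})$. Since $k\ge1$, the flow of $\bu$ is bounded in $C^{k,\alpha}$. Gronwall's inequality now bounds $\|\det K\|_{k,\alpha}$, which completes the induction.

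Next, differentiate \eqref{qeq} $j-1$ times in $t$, for $j=1,\dots,k+1$ in turn. The result is an equation in divergence form for $\partial_t^jp$, with data bounded in $C^{k+1-j,\alpha}$. This bounds $\partial_t^jp$ in $C^{k+2-j,\alpha}$. For general $f$ and $p_0$ we mollify, pass to the limit, and use (ii).
\end{proof}

\section{Estimates without strict convexity}\label{S:deg}

From now on $f$ is smooth. In this section we work on $\bT^2_\ell=\bR^2/\ell\bZ^2$, $\ell\ge1$, and all constants are independent of $\ell$. We call a smooth matrix field $N$ \emph{$\kappa$-admissible}, where $\kappa>0$, if for some point $y_0$
\[
\tr N\ge\kappa,\qquad \sym N(y)\ge\kappa\min\{1,\operatorname{dist}(y,y_0)^2\}\,I\quad\text{for all }y .
\]
With $A$ and $b$ as in \eqref{curl}, put $Q(\varphi)=\int A\nabla\varphi\cdot\nabla\varphi$. The following compactness estimate is proved in the Appendix.

\begin{lem}\label{L:comp}
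For every $\eta>0$ there is $C=C(\eta,\kappa,\|N\|_{C^1})$ such that
\[
\|\varphi\|_0^2\le\eta Q(\varphi)+C\|\varphi\|_{-1}^2\qquad\text{for all smooth }\varphi .
\]
\end{lem}

For a fixed integer $s\ge2$ and $i=1,2$, define
\[
L_i\psi=A:D^2\partial_i^s\psi+s\,\partial_iA:D^2\partial_i^{s-1}\psi+b\cdot J\nabla\partial_i^s\psi,\qquad
Q_s=\sum_iQ(\partial_i^s\psi).
\]
Thus $L_i\psi$ collects the terms of $\partial_i^s(A:D^2\psi+b\cdot J\nabla\psi)$ with more than $s$ derivatives on $\psi$.

\begin{lem}\label{L:star}
For every $\Lambda>0$ there is $C=C(\Lambda,s,\kappa,\|N\|_{C^2})$ such that
\begin{equation}\label{star}
Q_s+\Lambda\|\nabla\psi\|_{s-1}^2\le-2\sum_i\int\partial_i^s\psi\,L_i\psi+C\|\nabla\psi\|_0^2 .
\end{equation}
\end{lem}
\begin{proof}
Write $\partial=\partial_i$, $\zeta=\partial^{s-1}\psi$ and $\varphi=\partial\zeta$. Integrating by parts, and summing over $j,l$, we have
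\begin{align*}
-\int\varphi\,(A:D^2\varphi+b\cdot J\nabla\varphi)&=Q(\varphi)-\frac12\int\varphi^2\big(\partial_{jl}A_{jl}-\nabla\cdot(J^Tb)\big),\\
-\int\varphi\,\partial A:D^2\zeta&=-\frac12\int\partial^2A\,\nabla\zeta\cdot\nabla\zeta+\int\varphi\,(\partial\partial_jA_{jl})\,\partial_l\zeta .
\end{align*}
Hence
\[
Q_s\le-\sum_i\int\partial_i^s\psi\,L_i\psi+C_1\|\nabla\psi\|_{s-1}^2 .
\]
Lemma \ref{L:comp} applied to $\partial_i^s\psi$ gives $\|\nabla\psi\|_{s-1}^2\le\eta Q_s+C_\eta\|\nabla\psi\|_{s-2}^2$ for any $\eta>0$. By interpolation,
\[
(2C_1+\Lambda)\|\nabla\psi\|_{s-1}^2\le Q_s+C\|\nabla\psi\|_0^2 .
\]
Adding this to twice the previous display gives \eqref{star}.
\end{proof}

\begin{prop}\label{P:lin}
Let $N$ be $\kappa$-admissible, $\nu\in[0,1]$ and $s\ge3$. If smooth $v,r$ satisfy
\[
Nv+\nabla r=G,\qquad \nabla\cdot v+\nu^2r=\nu G_0,
\]
then
\[
\|v\|_{s-1}+\nu\|r\|_s\le C\big(\|G\|_{s+1}+\|G_0\|_s\big),\qquad C=C(s,\kappa,\|N\|_{C^{s+1}}).
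\]
\end{prop}
\begin{proof}
Put $F=\|G\|_{s+1}+\|G_0\|_s$ and $E=\|v\|_0+\nu\|r\|_0$, and decompose $v$ by \eqref{hodge}. The first equation gives
\[
\nu\|r\|_s\le C(E+F+\|v\|_{s-1}).
\]
The second then gives $\|\xi\|_{s+1}\le C(E+F+\|\nabla\psi\|_{s-1}+\|\xi\|_{s-1})$, and the last term is removed by interpolation. Applying $\partial_i^s$ to $\curl(Nv)=\curl G$ and using \eqref{curl}, we find
\[
\|L_i\psi\|_0\le C(E+F+\|\nabla\psi\|_{s-1}).
\]
So \eqref{star} with $\Lambda$ large gives $\|\nabla\psi\|_{s-1}\le C(E+F)$. Therefore
\begin{equation}\label{almost}
\|v\|_{L^\infty}+\|v\|_{s-1}+\nu\|r\|_s\le C(E+F).
\end{equation}

It remains to bound $E$. Testing the first equation with $v$ gives
\[
\int(Nv\cdot v+\nu^2r^2)=\int(G\cdot v+\nu rG_0)\le CEF .
\]
Let $0<\omega<\frac12$. We use this inequality outside the disc of radius $\omega$ about $y_0$, and \eqref{almost} inside it. The result is
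\[
E^2\le C\omega^{-2}EF+C\omega^2(E+F)^2 .
\]
For small $\omega$ this gives $E\le CF$.
\end{proof}

In particular, if $p$ is smooth, $\varrho>0$ and $N[p]$ is admissible, then \eqref{vel} has a smooth solution. Indeed, we solve with $N+\tau I$ in place of $N$, apply Proposition \ref{P:lin} with $\nu=\sigma$, and let $\tau\downarrow0$. For such $p$ we write $\Gamma[p]$ for the function \eqref{Gamma} with $\bu=\bu[p]$.

\section{Solutions near a critical state}\label{S:near}

We call $p_*\in C^\infty(\bT^2)$ \emph{critical} if:
\begin{enumerate}[(a)]
\item $\varrho>0$, $S\ge0$, and $\det S$ vanishes at a single point $x_*$;
\item at $x_*$ we have $S\ne0$ and $D^2(\det S)>0$;
\item $\Gamma[p_*](x_*)<0$.
\end{enumerate}
By (a) and (b), $N[p_*]$ is admissible, so (c) makes sense. Fix a critical $p_*$, and let
\[
\cB=\{p\in C^\infty:\ S[p]\ge0,\ \|p-p_*\|_{12}\le r_0\},\qquad m=m[p]=\min_{\bT^2}\det S .
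\]

If $r_0$ is small, then for all $p\in\cB$ we have $\varrho\ge c$, $\tr S\ge c$ and $m\le1$, where $c>0$ is independent of $p$. Moreover, $\det S$ is uniformly convex on a fixed disc about $x_*$ and uniformly positive outside it. So it has a unique minimum point $x_p$, which is close to $x_*$, and
\[
\det S(x)\ge m+c\operatorname{dist}(x,x_p)^2 .
\]
Hence $N[p]$ is $\kappa$-admissible with a fixed $\kappa$, we have $A\ge cmI$, and $\lambda[p]$ is comparable to $m$. Proposition \ref{P:lin} with $s=6$ bounds $v=\varrho\bu[p]$ in $H^5$. Thus
\begin{equation}\label{low}
\|p\|_{C^{10}}+\|\bu\|_{C^3}+\|\psi\|_{C^4}+\|\xi\|_{C^3}+\|q\|_0\le C\qquad\text{on }\cB .
\end{equation}
By \eqref{low} and Lemma \ref{L:lim}, $\bu[p]\to\bu[p_*]$ in $C^1$ as $p\to p_*$ in $\cB$. After reducing $r_0$, there is therefore $\gamma>0$ such that
\begin{equation}\label{neg}
-C\le\Gamma[p](x_p)\le-\gamma\qquad\text{for all }p\in\cB .
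\end{equation}

In the rest of this section $s\ge6$, and
\[
|w|_s^2=\|\partial_1^sw\|_0^2+\|\partial_2^sw\|_0^2 .
\]
Constants $C_s$ depend on $f$, $\cB$ and $s$. Constants $C_0$ depend on $f$ and $\cB$, \emph{but not on $s$}. We use the inequalities \eqref{M1}--\eqref{M3} of the Appendix, together with \eqref{low}.

\begin{lem}\label{L:tame}
If $p\in\cB$ and $m>0$, then $|\bu[p]|_s\le C_0m^{-1}(|\nabla p|_s+C_s)$.
\end{lem}
\begin{proof}
Put $Y=1+\|p\|_{s+1}$ and $Z=\|\nabla\psi\|_{s-1}$. Note that $Y\le C_s(1+|\nabla p|_s)$. From $\nabla q=fJ\nabla p-Nv$ we get
\begin{equation}\label{qs}
\|q\|_s\le C_s(Y+\|v\|_{s-1}).
\end{equation}
Since $\nabla\cdot\xi=-\sigma q$, interpolation gives
\begin{equation}\label{xis}
\|\xi\|_{s+1}\le C_s(Y+Z).
\end{equation}

By \eqref{curl}, the first equation in \eqref{curl2} states that a sum of terms $Fw$ vanishes. Here $F$ is a smooth function of $(x,p,\nabla p,D^2p)$, and $w$ is $1$ or a component of $D^2\psi$, $\nabla\psi$, $D\xi$ or $\xi$. Apply $\partial=\partial_i$ to this equation $s$ times. Apart from $L_i\psi$, there are three kinds of terms.
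\begin{itemize}
\item The terms $w\,\partial^sF$. By \eqref{M2}, their sum is $-\Theta:D^2\partial^sp$ plus a remainder of $L^2$ norm at most $C_sY$. The matrix $\Theta$ does not depend on $s$, and $\|\Theta\|_{C^1}\le C_0$.
\item The terms $\partial^jA:D^2\partial^{s-j}\psi$, $2\le j\le s-1$, and $\partial^jb\cdot J\nabla\partial^{s-j}\psi$, $1\le j\le s-1$. We apply \eqref{M1} to the pair $\partial^2A$, $\partial D^2\psi$ with $n=s-3$, and to the pair $\partial b$, $\partial\nabla\psi$ with $n=s-2$. This bounds them by $C_s(Y+Z)$.
\item The terms $\partial^jF\,\partial^{s-j}w$, $0\le j\le s-1$, where $w$ is a component of $\xi$ or $D\xi$. By \eqref{M1} applied to $F$ and $\partial w$ with $n=s-1$, and by \eqref{xis}, they are bounded by $C_s(Y+Z)$.
\end{itemize}
Thus
\[
\|L_i\psi-\Theta:D^2\partial_i^sp\|_0\le C_s(Y+Z).
\]

We insert this in \eqref{star} and integrate by parts once in the term with $\Theta$. Since $\|\partial_i^s\psi\|_0\le\|\nabla\partial_i^s\psi\|_0$, we obtain
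\[
Q_s+\Lambda Z^2\le C_0|\nabla p|_s|\nabla\psi|_s+C_sZ(Y+Z)+C(s,\Lambda).
\]
Now $C_sZ(Y+Z)\le|\nabla p|_s^2+1+C_s'Z^2$. Choosing $\Lambda=C_s'$ gives
\[
cm|\nabla\psi|_s^2\le Q_s\le C_0|\nabla p|_s|\nabla\psi|_s+|\nabla p|_s^2+C_s .
\]
Since $m\le1$, it follows that $|\nabla\psi|_s\le C_0m^{-1}(|\nabla p|_s+C_s)$.

Interpolating between \eqref{xis} and \eqref{low} gives $|\xi|_s\le|\nabla p|_s+|\nabla\psi|_s+C_s$. So the stated bound holds for $v$. Finally, by \eqref{M1} and \eqref{M3},
\[
|\bu|_s=|v/\varrho|_s\le C_0|v|_s+C_s(1+\|v\|_{s-1}+\|p\|_s)\le C_0|v|_s+|\nabla p|_s+C_s.\qedhere
\]
\end{proof}

\begin{prop}\label{P:break}
Let $p_*$ be critical and $\eps>0$. There are an integer $s_0$ and $r_1>0$ such that (i) and (ii) of Theorem \ref{T2} hold for every smooth stable $p_0$ with $\|p_0-p_*\|_{s_0+1}<r_1$.
\end{prop}
\begin{proof}
By Theorem \ref{T1}, the solution is smooth on $[0,T^*)$. Consider an initial time interval on which $p(t)\in\cB$. The point $x_{p(t)}$ depends smoothly on $t$, and $\nabla\det S$ vanishes there. So \eqref{detS} and \eqref{neg} give
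\begin{equation}\label{mdot}
-C\le m'(t)\le-\gamma .
\end{equation}
In particular,
\begin{equation}\label{ints}
t\le\frac{m(0)}\gamma,\qquad \int_0^t\frac{dt'}{m}\le\frac1\gamma\log\frac1{m(t)},\qquad \int_0^t\frac{dt'}{\sqrt m}\le\frac{2\sqrt{m(0)}}\gamma .
\end{equation}

Apply $\partial_i^s$ to \eqref{tr}. By \eqref{M1} and \eqref{low},
\[
\|D_t\partial_i^s\nabla p+K\partial_i^s\bu\|_0\le C_s(1+|\nabla p|_s+\|\bu\|_{s-1}).
\]
Using the bounds on $K$ and $\nabla\cdot\bu$, and then \eqref{M3}, we get
\[
\frac d{dt}|\nabla p|_s\le C_0|\bu|_s+C_s(1+|\nabla p|_s).
\]
Let $X_s=|\nabla p|_s+C_s$, where $C_s\ge1$ is the constant in Lemma \ref{L:tame}. Then $X_s'\le(C_0m^{-1}+C_s)X_s$. By \eqref{ints},
\[
X_s(t)\le C_sX_s(0)\,m(t)^{-\theta},\qquad \theta=C_0/\gamma ,
\]
and $\theta$ does not depend on $s$.

By \eqref{qs} and Lemma \ref{L:tame}, $\|q\|_s\le C_sX_s(0)m^{-\theta-1}$. We interpolate this with $\|q\|_0\le C$ and obtain
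\begin{equation}\label{key}
\|\partial_tp(t)\|_j\le C(s,X_s(0))\,m(t)^{-1/2}\qquad\text{whenever }s\ge2j(\theta+1).
\end{equation}
Fix $s_0\ge24(\theta+1)$. For $r_1\le1$, \eqref{key} with $j=12$ and \eqref{ints} give
\[
\|p(t)-p_*\|_{12}\le Cr_1+C\sqrt{m(0)},\qquad m(0)\le Cr_1 ,
\]
with $C$ independent of $p_0$. If $r_1$ is small, the first bound is less than $r_0/2$. By continuity, $p(t)\in\cB$ for all $t<T^*$, and $T^*\le m(0)/\gamma<\eps$.

Since $\|p\|_{2,\alpha}$ stays bounded, Theorem \ref{T1}(i) forces $m(t)\to0$ as $t\to T^*$. Together with \eqref{mdot}, this gives the stated bounds on $\lambda$. By \eqref{key} and \eqref{ints}, $\partial_tp\in L^1(0,T^*;H^j)$ for every $j$. So $p(t)$ converges in $C^\infty$ to some $p(T^*)\in\cB$ with $m=0$. By Proposition \ref{P:lin} and Lemma \ref{L:lim}, $\bu(t)\to\bu[p(T^*)]$ in $C^\infty$. This proves (i).

Now take a Lipschitz solution on $[0,T]$, $T>T^*$. It agrees with the one above up to time $T^*$. Let $x_1=x_{p(T^*)}$, and let $\phi_t$ be the flow starting at time $T^*$. As $t\downarrow T^*$ outside a null set, $\bu(t)$ and $q(t)$ converge uniformly to $\bu[p(T^*)]$ and $q[p(T^*)]$, by Lemma \ref{L:lim}. By \eqref{divu}, $\nabla\cdot\bu(t)$ converges uniformly as well. By Lemma \ref{L:det},
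\[
S(t,\phi_t(y))=S(T^*,y)+O(t-T^*).
\]
Hence \eqref{neg} gives $\Gamma(t,\phi_t(y))\le-\gamma/2$ for a.e.\ $(t,y)$ near $(T^*,x_1)$ with $t>T^*$. Integrating \eqref{detS}, we get
\[
\det S(t,\phi_t(y))\le C|y-x_1|^2-\tfrac12\gamma(t-T^*).
\]
Since $\phi_t$ is bi-Lipschitz, (ii) follows.
\end{proof}

\section{Construction of critical states}\label{S:con}

We modify a stable state on a small disc. This allows us to prescribe $S$ at one point, while $\nabla p$, $\bu$ and $\nabla\cdot\bu$ hardly change.

\begin{lem}\label{L:prof}
Let $\bar S>0$ and $S_*\ge0$ be symmetric matrices. There is $P\in C_c^\infty(\bR^2)$ such that $\bar S+D^2P(y)$ is positive definite for $y\ne0$, and equals $S_*+|y|^2I+2y\otimes y$ near $y=0$.
\end{lem}
\begin{proof}
Choose a smooth $\Phi$ with $\Phi'(t)=t^3$ near $0$, $\Phi'(t)=t$ for $t\ge1$, and $\Phi''(t)>0$ for $t>0$. Choose a smooth $\chi:\bR\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $\zeta(y)=\chi(\eta\log|y|)$ and
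\[
P(y)=\zeta(y)\Big(\tfrac12(S_*-\bar S)y\cdot y+\Phi(|y|)\Big).
\]
For $|y|\le1$ we have $\bar S+D^2P=S_*+D^2(\Phi(|y|))$, which has the required properties. For $|y|\ge1$, we have $|y||\nabla\zeta|+|y|^2|D^2\zeta|\le C\eta$, and so
\[
\bar S+D^2P=\zeta(S_*+I)+(1-\zeta)\bar S+O(\eta).
\]
This is positive definite for small $\eta$.
\end{proof}

\begin{lem}\label{L:ins}
Let $\bar p$ be smooth and stable, and let $\bar\bu=\bu[\bar p]$. Let $x_0\in\bT^2$, $P\in C_c^\infty(\bR^2)$, and $\tau_\delta\to1$ as $\delta\to0$. Put
\begin{equation}\label{ins}
p^\delta(x)=\bar p(x)+\tau_\delta\,\delta^2P\big((x-x_0)/\delta\big).
\end{equation}
Assume that the fields $N^\delta(y)=N[p^\delta](x_0+\delta y)$ on $\bT^2_{1/\delta}$ are $\kappa$-admissible, with $\kappa$ independent of $\delta$. Then
\[
V^\delta(y)=\delta^{-1}\big(\varrho[p^\delta]\,\bu[p^\delta]-\bar\varrho\bar\bu\big)(x_0+\delta y)
\]
is bounded in $H^j(\bT^2_{1/\delta})$ for every $j$, and $\|\nabla\cdot V^\delta\|_{L^\infty}\le C\delta$. In particular, $\bu[p^\delta]\to\bar\bu$ and $\nabla\cdot\bu[p^\delta]\to\nabla\cdot\bar\bu$ uniformly.
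\end{lem}
\begin{proof}
In \eqref{diff} put $v=\delta V^\delta(y)$, $r=\delta^2R(y)$ and $\nu=\sigma\delta$. We get
\begin{equation}\label{resc}
N^\delta V^\delta+\nabla R=G,\qquad \nabla\cdot V^\delta+\nu^2R=\nu G_0,
\end{equation}
where
\[
G=\tau_\delta\big((D\bar\bu)^T+fJ+(\bar\bu\cdot g)I\big)\nabla P+\tau_\delta\nu PN^\delta\bar\bu,\qquad G_0=\tau_\delta\,\bar\bu\cdot\nabla P,
\]
and $f,g,\bar\bu,D\bar\bu$ are evaluated at $x_0+\delta y$. The functions $N^\delta$, $G$ and $G_0$ are bounded in every $C^j$, and $G,G_0$ are supported in a fixed disc. Proposition \ref{P:lin} bounds $V^\delta$ and $\nu R$ in every $H^j$. Hence $\nabla\cdot V^\delta=\nu(G_0-\nu R)=O(\delta)$. The last assertion follows, because $p^\delta\to\bar p$ in $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\bar\bu_g=f^{-1}J\nabla\bar p$. Since $f$ is not constant, we may assume that $g\cdot\bar\bu_g\not\equiv0$, after adding to $\bar p$ a small multiple of $\sin2\pi x_1$ or $\sin 2\pi x_2$. The function $g\cdot\bar\bu_g=-\nabla(f^{-1})\cdot J\nabla\bar p$ has integral zero. So there is a point $x_0$ with
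\[
g\cdot\bar\bu_g(x_0)<0 .
\]
Let $e=Jg/|g|$ at $x_0$, and let $S_*=\mu\,e\otimes e$ with $\mu>0$. Then $\det S_*=0$, $S_*g=0$ and $S_*Jg=\mu Jg$. If in \eqref{Gamma} we take $x=x_0$, $S=S_*$, and the values of $\nabla\bar p$, $\bar\bu$ and $\nabla\cdot\bar\bu$ at $x_0$, we obtain
\begin{equation}\label{sign}
\mu f^2\,g\cdot\bar\bu_g+\Gamma_0(x_0,\nabla\bar p,\bar\bu,\nabla\cdot\bar\bu).
\end{equation}
The second term does not depend on $\mu$. Fix $\mu$ so large that \eqref{sign} is negative.

Let $\bar S=S[\bar p](x_0)$, and take $P$ from Lemma \ref{L:prof}. For the function \eqref{ins} with a free parameter $\tau$ in place of $\tau_\delta$, the matrix $S$ at $x_0+\delta y$ equals
\[
\Sigma_{\delta,\tau}(y)=S[\bar p](x_0+\delta y)+\tau D^2P(y)-\tau\delta\sym\big(\nabla P(y)\otimes g(x_0+\delta y)\big).
\]
This is smooth in $(\delta,\tau,y)$, and $\Sigma_{0,1}=\bar S+D^2P$. Near $y=0$,
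\[
\det\Sigma_{0,1}(y)=\mu\big(|y|^2+2(y\cdot Je)^2\big)+O(|y|^4).
\]
So for $(\delta,\tau)$ near $(0,1)$, the function $\det\Sigma_{\delta,\tau}$ has a nondegenerate minimum near $y=0$. The minimum value $M(\delta,\tau)$ is smooth, with
\[
M(0,1)=0,\qquad \partial_\tau M(0,1)=\cof S_*:(S_*-\bar S)=-\cof S_*:\bar S<0 .
\]
The implicit function theorem gives $\tau_\delta\to1$ with $M(\delta,\tau_\delta)=0$.

Outside any fixed neighborhood of $y=0$, the matrices $\Sigma_{\delta,\tau_\delta}$ are uniformly positive definite for small $\delta$. Hence $p^\delta$ satisfies (a) and (b) at a point $x_\delta=x_0+o(\delta)$, we have $S[p^\delta](x_\delta)\to S_*$, and the hypothesis of Lemma \ref{L:ins} holds. By that lemma, $\Gamma[p^\delta](x_\delta)$ converges to \eqref{sign}. So $p^\delta$ is critical for small $\delta$. Also $\|p^\delta-\bar p\|_{1,\beta}\le C\delta^{1-\beta}$.

Fix a small $\delta$, put $p_*=p^\delta$, and apply Proposition \ref{P:break}. Let $\mathcal U$ be the set of smooth stable $p_0$ with $\|p_0-p_*\|_{s_0+1}<r_1$, where $r_1$ is reduced so that $\|p_0-\bar p\|_{1,\beta}<\eps$. This set is open in $C^\infty$. It contains $(1-t)p_*+t\bar p$ for small $t>0$, because $S$ and $\varrho$ are affine in $p$.
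\end{proof}

\section{Initial data in $C^2$}\label{S:C2}

\begin{proof}[Proof of Theorem \ref{T3}]
If a Lipschitz solution starts from a stable $p_0\in C^2$, then $\bu[p_0]$ is Lipschitz, by Lemma \ref{L:lim}. By the same lemma, the sets $\{p:\|\bu[p]\|_{W^{1,\infty}}\le n\}$ are relatively closed in the open set of stable $C^2$ functions. By Baire's theorem, it suffices to show that $\|D\bu[p]\|_{L^\infty}$ is unbounded in every $C^2$-neighborhood of a smooth stable $\bar p$. Put
\[
H[p]=fI+\sym(JD\bu[p]).
\]
Since $\int\tr H[\bar p]=2\int f>0$, there is $x_0$ with $H:=H[\bar p](x_0)\ne0$. Let $\bar S=S[\bar p](x_0)$.

\emph{Step 1. The effect of one modification.}
Let $P\in C_c^\infty$ satisfy $\bar S+D^2P>0$, and consider \eqref{ins} with $\tau_\delta=1$. By Lemma \ref{L:ins}, along subsequences $V^\delta$ converges in $C^\infty_{loc}$ to a field $\bar\varrho(x_0)J\nabla\psi$, with $\nabla\psi\in H^j(\bR^2)$ for all $j$. Taking the curl of the first equation in \eqref{resc} and passing to the limit, we get
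\begin{equation}\label{model}
\cof(\bar S+D^2P):D^2\psi=\cof H:D^2P .
\end{equation}
This equation is in divergence form, so it determines $\nabla\psi\in L^2$ uniquely, and linearly in $H$. Since $D\bu[p^\delta](x_0)\to D\bar\bu(x_0)+JD^2\psi(0)$, we have
\begin{equation}\label{update}
S[p^\delta](x_0)\to\bar S+D^2P(0),\qquad H[p^\delta](x_0)\to T_PH:=H-D^2\psi(0).
\end{equation}

Equation \eqref{model} is invariant under linear changes of $y$, if $\bar S$ and $H$ are transformed as quadratic forms. So in studying it we may take $\bar S=I$. Replace $P$ by $\tau P$, with $\tau$ small. Treating $\tau\cof D^2P:D^2\psi$ as a perturbation in $H^2(\bR^2)$, we get
\begin{equation}\label{expand}
D^2\psi(0)=\tau D^2\psi_1(0)+O(\tau^2),\qquad \Delta\psi_1=\cof H:D^2P .
\end{equation}

\emph{Step 2. We may assume that $H$ is not a multiple of $\bar S$.}
Suppose that $\bar S=I$ and $H=zI$, $z\ne0$. Then $\psi_1=zP$, and the two limits in \eqref{update} are
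\[
I+\tau D^2P(0)\qquad\text{and}\qquad z\big(I-\tau D^2P(0)\big)+O(\tau^2).
\]
If $D^2P(0)$ is trace-free and nonzero, these are not proportional for small $\tau\neq0$. We replace $\bar p$ by $p^\delta$ with $\tau$ and $\delta$ small, which is a small change in $C^2$.

\emph{Step 3. Iteration.}
Fix a small $\eta>0$. Call $P$ allowed if it vanishes near $0$ and $|D^2P|\le\eta$. Consider all $p$ obtained from $\bar p$ by finitely many modifications \eqref{ins} at $x_0$ with allowed profiles, such that the modifications have disjoint supports and $\|p-\bar p\|_{C^1}<\eta$. Such $p$ are stable, lie within $C\eta$ of $\bar p$ in $C^2$, and equal $\bar p$ near $x_0$. One further modification with small $\delta$ stays in this class. By \eqref{update}, the closure $\mathcal H$ of the set of values $H[p](x_0)$ is therefore invariant under $T_P$ for every allowed $P$.

Suppose that $\mathcal H$ is bounded. In coordinates where $\bar S=I$, choose $H\in\mathcal H$ whose trace-free part $H_0$ has the largest Euclidean norm. By Step 2, $H_0\ne0$. We have $\cof H=\frac12(\tr H)I-H_0$. So for $P\in C_c^\infty(\bR^2\setminus\{0\})$, \eqref{expand} gives
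\[
\frac{d}{d\tau}\Big|_{\tau=0}\frac12\big|(T_{\tau P}H)_0\big|^2=-H_0:D^2\psi_1(0)=\big((H_0:D^2)^2\Delta^{-1}P\big)(0).
\]
The symbol $(H_0k\cdot k)^2/|k|^2$ is not a polynomial in $k\in\bR^2$, so its Fourier transform is not supported at the origin. Hence the right-hand side is nonzero for some such $P$. For small $\tau$ of a suitable sign, $\tau P$ is allowed and $|(T_{\tau P}H)_0|>|H_0|$. This is a contradiction. Thus $\mathcal H$ is unbounded, and so is $D\bu[p](x_0)$.
\end{proof}

\section{Appendix}

\subsection{Calculus inequalities}
Let $\partial$ be $\partial_1$ or $\partial_2$, and let $F$ be smooth. We use Moser's inequalities on $\bT^2$ (see \cite[Chapter 13, \S3]{Ta}):
\begin{equation}\label{M1}
\begin{split}
&\|\partial^jv\,\partial^{n-j}w\|_0\le C_n\big(\|v\|_{L^\infty}\|w\|_n+\|w\|_{L^\infty}\|v\|_n\big),\qquad 0\le j\le n,\\
&\|F(\cdot,U)\|_n\le C(n,F,\|U\|_{L^\infty})\,(1+\|U\|_n).
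\end{split}
\end{equation}
Applying them to $\partial^{s-1}(F_x+F_U\partial U)$ gives
\begin{equation}\label{M2}
\|\partial^s[F(\cdot,U)]-F_U(\cdot,U)\partial^sU\|_0\le C(s,F,\|U\|_{C^1})\,(1+\|U\|_{s-1}).
\end{equation}
Finally, by Fourier series, for $0\le j\le s$ and any $\eta>0$,
\begin{equation}\label{M3}
\begin{split}
&\|w\|_s\le C_s(|w|_s+\|w\|_0),\qquad \|w\|_j\le C_s\|w\|_0^{1-j/s}\|w\|_s^{j/s},\\
&\|w\|_{s-1}\le\eta|w|_s+C_{s,\eta}\|w\|_0 .
\end{split}
\end{equation}
The inequalities \eqref{M3} also hold on $\bT^2_\ell$, uniformly in $\ell\ge1$.

\subsection{Proof of Lemma \ref{L:comp}}
We may assume that $y_0=0$ and, after exchanging the coordinates if necessary, that $A_{11}(0)\ge\kappa/2$. Let $X=Ae_1$. Since $A\ge0$, we have $\|X\cdot\nabla\varphi\|_0^2\le CQ(\varphi)$. For small $\omega>0$,
\[
\nabla\cdot(y_1X)=A_{11}+y_1\nabla\cdot X\ge\kappa/4\qquad\text{on }\{|y|<2\omega\}.
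\]
Let $\chi$ be a cutoff supported in this disc, with $\chi=1$ for $|y|\le\omega$ and $|\nabla\chi|\le C/\omega$. Then
\[
\frac\kappa4\|\chi\varphi\|_0^2\le-2\int y_1\,\chi\varphi\;X\cdot\nabla(\chi\varphi)\le4\omega\|\chi\varphi\|_0\|X\cdot\nabla(\chi\varphi)\|_0 .
\]
Let $\tilde\chi$ be smooth, equal to $0$ for $|y|\le\omega/2$ and to $1$ for $|y|\ge\omega$. It follows that
\[
\|\varphi\|_0^2\le C\omega^2Q(\varphi)+C\|\tilde\chi\varphi\|_0^2 .
\]
On the support of $\tilde\chi$ we have $A\ge\frac14\kappa\omega^2I$. Hence
\[
\|\tilde\chi\varphi\|_0^2\le\|\tilde\chi\varphi\|_1\|\tilde\chi\varphi\|_{-1}\le C_\omega\big(Q(\varphi)^{1/2}+\|\varphi\|_0\big)\|\varphi\|_{-1}.
\]
Choosing $\omega$ small and applying Young's inequality completes the proof. \qed

\end{document}
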